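\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sp}{\mathcal{S}_p}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\tr}[1]{\langle #1\rangle}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\PP}{PP}
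\DeclareMathOperator{\ord}{ord}

\title[F-Thresholds of Binomial Edge Ideals]{Arithmetic and Complexity of F-Thresholds of Binomial Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LaClair showed that for a block graph one linear program computes both the log canonical threshold of the binomial edge ideal and its F-threshold in every characteristic. We prove that for general graphs the F-threshold has no description of this kind. For every prime $p$ it is $\PSPACE$-complete to decide whether the two thresholds agree, and the denominator of the F-threshold can be doubly exponential in the number of vertices. We also determine the complexity of F-thresholds of arbitrary polynomial ideals.

The dependence on $p$ is arithmetic. For a planar graph on $19$ vertices, the thresholds agree at an odd prime $p$ exactly when $p$ is ordinary for the modular form $\eta(2\tau)^4\eta(4\tau)^4$. More generally, the conjecture of Musta\c{t}\u{a}, Takagi and Watanabe for binomial edge ideals is equivalent to an ordinarity statement for character sums of Selberg type.
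\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Linear programming gives a complete account of the singularity thresholds of a monomial ideal. For an ideal $I$ of a polynomial ring over $\Z$, write $\lct(I)$ for the log canonical threshold at the origin of its complexification, and $\ft(I_p)$ for the F-threshold at the origin of its reduction modulo a prime $p$.

\begin{thmx}[classical; \cite{How}, \cite{HY}]\label{thm:classical}
Let $I$ be the edge ideal of a hypergraph. For every prime $p$, both $\ft(I_p)$ and $\lct(I)$ equal the fractional matching number of the hypergraph.
\end{thmx}

This paper is about the corresponding problem for the following ideals.

\begin{defn}[\cite{HHHKR}, \cite{Oht}]
Let $G$ be a graph with vertex set $V=\{1,\dots,n\}$. For $i<j$ put $f_{ij}=X_iY_j-X_jY_i$. The \emph{binomial edge ideal} of $G$ is
\[
J_G=(f_{ij}\mid \{i,j\}\in E(G))\subseteq \Z[X_1,\dots,X_n,Y_1,\dots,Y_n].
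\]
\end{defn}

For any $I$ one has $\ft(I_p)\to\lct(I)$ as $p\to\infty$, and Musta\c{t}\u{a}, Takagi and Watanabe conjectured that equality holds for infinitely many $p$ \cite{MTW}. For the cone over a plane cubic, equality at $p$ means that the curve is ordinary at $p$ (see \cite{MTW}, \cite{BS}). Ideals with a combinatorial structure have so far behaved more simply. The F-threshold of a generic determinantal ideal does not depend on $p$ \cite{MSV}. Shibuta and Takagi \cite{ST} treated several classes of binomial ideals by linear programming. Hern\'andez \cite{Her} computed the F-threshold of a binomial hypersurface from the base $p$ digits of a point of a polytope, and Shibuta \cite{Shi} recently proved a comparison at all exponents, for large primes in an arithmetic progression, for polynomials with affinely independent support. Other characteristic $p$ invariants of binomial edge ideals are studied in \cite{LM} and \cite{RR}.

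LaClair \cite{LaC} set out to compute both thresholds of $J_G$ from the graph. He introduced the linear program
\begin{equation}\label{eq:LP}
\begin{aligned}
\text{maximize}\quad &\textstyle\sum_{e\in E(G)}x_e\\
\text{subject to}\quad & x_e\ge 0 &&\text{for all } e\in E(G),\\
&\textstyle\sum_{e\subseteq U}x_e\le |U|-1 &&\text{for all nonempty } U\subseteq V,\\
&\textstyle\sum_{e\ni v}x_e\le 2 &&\text{for all } v\in V.
\end{aligned}
\end{equation}
We denote its optimal value over $\R$ by $\PP(G)$.

\begin{thmx}[\cite{LaC}]\label{thm:laclair}
For every graph $G$ and every prime $p$ we have $\ft(J_{G,p})\le\PP(G)$. If $G$ is a block graph or is of K\"onig type, then $\ft(J_{G,p})=\lct(J_G)=\PP(G)$ for every $p$.
\end{thmx}

He conjectured that $\lct(J_G)=\PP(G)$ always holds \cite[Conjecture 1.3(1)]{LaC}. This follows quickly from known results on hyperplane arrangements, and we include the deduction because we need it (Proposition \ref{prop:lct}). In particular $\lct(J_G)$ can be computed in polynomial time. Our subject is the other half of the problem, the F-threshold. The first main result says that it is as hard to compute as the F-threshold of an arbitrary ideal.

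\begin{thmx}[Section \ref{sec:complexity}]\label{thm:complexity}
Fix a prime $p$.
\begin{enumerate}
\item It is $\PSPACE$-complete to decide, given a graph $G$, whether $\ft(J_{G,p})=\lct(J_G)$.
\item It is $\PSPACE$-complete to decide whether $\ft(I)\ge c$, given a rational number $c$ and generators, with exponents in unary, of an ideal $I\subseteq(T_1,\dots,T_n)$ of $\F_p[T_1,\dots,T_n]$.
\item There are a constant $\gamma>0$ and, for infinitely many $n$, a graph $G$ with $n$ vertices and $O(n)$ edges such that $\lct(J_G)=n-1$ and
\[
0<\lct(J_G)-\ft(J_{G,p})<p^{-2^{\gamma n}}.
\]
\end{enumerate}
\end{thmx}

In (3) the denominator of $\ft(J_{G,p})$ exceeds $p^{2^{\gamma n}}$. This is optimal up to the value of $\gamma$, since the bound of Blickle, Musta\c{t}\u{a} and Smith \cite[Section 3]{BMS} is $p^{2^{O(n)}}$ for these ideals. A linear program with polynomially many variables and coefficients of polynomial length has an optimal value whose denominator is only singly exponential. So in no characteristic is the F-threshold of $J_G$ given by such a program, or by a maximum or minimum over a family of them. This excludes, with no unproved hypothesis, any formula like those of Theorems \ref{thm:classical} and \ref{thm:laclair}. Algorithms for F-thresholds are available (see \cite{HSTW}), but we know of no earlier determination of the complexity of the problem.

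Next we fix the graph and let $p$ vary. A prime $p$ is \emph{ordinary} for a newform with integer coefficients $a(k)$ if $p\nmid a(p)$.

\begin{thmx}[Section \ref{sec:ordinary}]\label{thm:modular}
\leavevmode
\begin{enumerate}
\item There is a planar graph $\Gamma$ with $19$ vertices and maximum degree three such that $\lct(J_\Gamma)=18$ and, for every odd prime $p$,
\[
\ft(J_{\Gamma,p})=18\iff p\text{ is ordinary for }\eta(2\tau)^4\eta(4\tau)^4 .
\]
For instance, equality holds for $p=3,5,7$ and fails for $p=11$.
\item Let $F$ be the weight four newform of any of the fourteen rigid hypergeometric Calabi--Yau threefolds. There is a graph $G$ such that, for all large $p$, we have $\ft(J_{G,p})=\lct(J_G)$ if and only if $p$ is ordinary for $F$.
\end{enumerate}
\end{thmx}

These are instances of a general equivalence. Call a feasible point of \eqref{eq:LP} for the complete graph a \emph{fractional Hamiltonian path} if its value is $n-1$.

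\begin{thmx}[Section \ref{sec:ordinary}]\label{thm:MTW}
The following statements are equivalent.
\begin{enumerate}
\item For every graph $G$ there are infinitely many primes $p$ with $\ft(J_{G,p})=\lct(J_G)$.
\item For every $n$ and $N$ and every fractional Hamiltonian path $x$ on $n$ vertices with $Nx$ integral, there are infinitely many primes $p\equiv1\pmod N$ such that
\[
\sum_{z\in\F_p^n,\ z_n=0}\ \prod_{i<j}(z_i-z_j)^{(p-1)x_{ij}}\ne0\quad\text{in }\F_p .
\]
\end{enumerate}
\end{thmx}

Here $0^0=1$. The sum is the reduction of a character sum of Selberg type, attached to a cyclic cover of the complement of a graphic arrangement. Thus (2) is a statement of the kind predicted by the weak ordinarity conjecture \cite{MS}. We do not prove (1) or (2). We know of no published proof even of the case given by $\Gamma$.

The proofs rest on one construction. In Section \ref{sec:merge} we show that two vertices can often be merged without affecting whether a product of the $f_{ij}$ lies in a Frobenius power of the maximal ideal. In Section \ref{sec:checker} we build a graph that imposes any given linear equations on the optimal solutions of \eqref{eq:LP}, and that can be merged to a single vertex in every characteristic. In Section \ref{sec:sierpinski} we use it to translate equality of the thresholds into the question whether a linear space meets a Sierpi\'nski simplex. Sections \ref{sec:ordinary} and \ref{sec:complexity} prove the main theorems.

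Several ingredients have antecedents. Addition without carries and the Sierpi\'nski simplex govern Frobenius powers of monomial ideals \cite{HTW}, \cite{FMMS}. When all nonzero weights are $\frac12$, the sum in Theorem \ref{thm:MTW} is, up to sign, the extended graph permanent of Crump \cite{Cru}, who observed that it often matches a modular form; see also \cite{PY}. Repeated merging is modelled on the toric degenerations of the Grassmannian indexed by trees \cite{SS}. Storing a computation in the digits of a few numbers is a familiar device in bit-vector logic \cite{KFB}.

\section{Background}\label{sec:background}

\subsection{Linear Programs}

Graphs are finite and simple and have at least one edge. A \emph{weighting} of an $n$-element set $V$ assigns a real number $x_{ij}\ge0$ to each two-element subset. It is a weighting \emph{of $G$} if it vanishes off $E(G)$. We write $x(U)$ for the total weight of the pairs inside $U$, and put $|x|=x(V)$ and $\deg_x(v)=\sum_w x_{vw}$. We call $\deg_x(v)$ the \emph{degree} of $v$ when a weighting is understood. The weighting is \emph{feasible} if $x(U)\le|U|-1$ for all nonempty $U$ and all degrees are at most $2$. The constraints can be separated by minimizing submodular functions, so $\PP(G)$ is computable in polynomial time \cite{GLS}.

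A \emph{link} between two vertices of $G$ is a path of length two joining them whose middle vertex has no other neighbor. A \emph{whisker} at $v$ is an edge from $v$ to a new leaf.

\begin{lem}\label{lem:LP}
\leavevmode
\begin{enumerate}
\item Suppose $G$ has two leaves. In any fractional Hamiltonian path of $G$ these have degree $1$ and all other vertices have degree $2$. The edges of every link have weight $1$.
\item Suppose $n\ge3$, all degrees of $x$ are at most $2$, and $\deg_x(v)=1$. Then $x$ is a fractional Hamiltonian path if and only if its restriction to $V\smallsetminus v$ is one.
\item For every rational feasible $x$ there is a rational fractional Hamiltonian path $x'\ge x$ on the same set $V$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the degrees add up to $2n-2$ and every edge has weight at most $1$. For (2), use $x(U)\le x(U\smallsetminus v)+1$, with equality for $U=V$.

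For (3), take a rational feasible $x'\ge x$ with $|x'|$ maximal. Call $U$ tight if $x'(U)=|U|-1$. Singletons are tight. Since $x'(U)+x'(U')\le x'(U\cup U')+x'(U\cap U')$, the union of two tight sets that meet is tight. So the maximal tight sets partition $V$. The sum of $2-\deg_{x'}(v)$ over a tight set is at most $2$. If $|x'|<n-1$, the sum over $V$ exceeds $2$, so two different maximal tight sets contain vertices of degree less than $2$. The weight between these two vertices can be increased, a contradiction.
\end{proof}

\subsection{F-Thresholds}

Throughout, $q=p^e$ with $e\ge1$. Let $\m$ be the ideal generated by the variables of a polynomial ring over $\F_p$, and let $\m^{[q]}$ be generated by their $q$-th powers. For an ideal $I\subseteq\m$ put $\nu_e(I)=\max\{r\mid I^r\not\subseteq\m^{[q]}\}$. The sequence $\nu_e(I)/p^e$ is nondecreasing, and $\ft(I)$ is its limit. It is a rational number \cite{BMS}. Flatness of Frobenius gives $(\m^{[qq']}:g^{q'})=(\m^{[q]}:g)^{[q']}$, so
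\begin{equation}\label{eq:concat}
g\notin\m^{[q]}\text{ and }h\notin\m^{[q']}\implies g^{q'}h\notin\m^{[qq']}.
\end{equation}

For an integral weighting $a$ put $f^a=\prod_{i<j}f_{ij}^{a_{ij}}$ and $g^a=\prod_{i<j}(z_i-z_j)^{a_{ij}}$. Since $f^a$ is homogeneous in each pair $X_v,Y_v$, the coefficient of $\prod z_v^{b_v}$ in $g^a$ is that of $\prod X_v^{b_v}Y_v^{\deg_a(v)-b_v}$ in $f^a$. For $t>0$ let $\tr{t}_q$ be the largest integer smaller than $qt$, and put $\tr{0}_q=0$. We apply this to weightings coordinatewise.

\begin{defn}
A weighting $x$ is \emph{$p$-pure} if $f^{\tr{x}_q}\notin\m^{[q]}$ for every $q$.
\end{defn}

\begin{lem}\label{lem:pure}
\leavevmode
\begin{enumerate}
\item A weighting that is a limit of $p$-pure weightings, or lies below one, is $p$-pure.
\item If $f^a\notin\m^{[q]}$, then $a/(q-1)$ is feasible and $p$-pure. Every $p$-pure weighting is feasible.
\item If $x$ is feasible and $a=(q-1)x$ is integral, then $x$ is $p$-pure if and only if $f^a\notin\m^{[q]}$.
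\item $\ft(J_{G,p})=\max\{|x|: x\text{ is a $p$-pure weighting of }G\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The function $\tr{t}_q$ is nondecreasing and lower semicontinuous in $t$.

(2) For any $q'$ we have $f^{q'a}\notin\m^{[qq']}$ and $q\tr{a/q}_{q'}\le q'a$. So $a/q$ is $p$-pure. By \eqref{eq:concat} the same reasoning applies to $a(1+q+\dots+q^{k-1})/q^k$, which tends to $a/(q-1)$.

If $\deg_a(v)>2(q-1)$, then $f^a\in(X_v^q,Y_v^q)$. The product of the factors of $g^a$ inside $U$ is a form of degree $a(U)$ in $|U|-1$ differences of variables. If $a(U)>(q-1)(|U|-1)$, it therefore lies in $(z_1^q,\dots,z_n^q)$, and then $f^a\in\m^{[q]}$. So $a/(q-1)$ is feasible. A $p$-pure $x$ is the limit of the feasible weightings $\tr{x}_q/(q-1)$.

(3) All weights are at most $1$, so $\tr{x}_q=a$. Now use (2).

(4) The $p$-pure weightings of $G$ form a compact set. The ideal $J_G^r$ is generated by the $f^a$ with $|a|=r$ supported on $G$. So the maximum is at least $\nu_e/q$ by (2), and $|\tr{x}_q|\le\nu_e$ for every $p$-pure weighting $x$ of $G$. Let $q\to\infty$.
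\end{proof}

\subsection{Log Canonical Thresholds}

We use the following result of Musta\c{t}\u{a} and Teitler \cite{Mus}, \cite{Tei}. Let $H_i$ be linear hyperplanes in $\C^N$ and let $c_i\ge0$ be rational. The pair $(\C^N,\sum c_iH_i)$ is log canonical if $\sum_{H_i\supseteq L}c_i\le\operatorname{codim}L$ for every intersection $L$ of some of the $H_i$.

\begin{prop}\label{prop:lct}
For every graph $G$ and prime $p$ we have $\ft(J_{G,p})\le\lct(J_G)=\PP(G)$.
\end{prop}

\begin{proof}
Theorem \ref{thm:laclair} and passage to the limit in $p$ show that both thresholds are at most $\PP(G)$. Let $x$ be a rational optimal solution of \eqref{eq:LP}, and let $D=\sum x_{ij}\operatorname{div}(f_{ij})$. Blow up the origin in each factor of $(\C^2)^n$. The diagonal action of $\mathrm{SL}_2$ fixes the $f_{ij}$, so we may work in the chart $(X_v,Y_v)=(t_vz_v,t_v)$. There $f_{ij}=t_it_j(z_i-z_j)$ and the Jacobian is $\prod t_v$ up to sign. The crepant pullback of $D$ is
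\[
\sum_v(\deg_x(v)-1)\{t_v=0\}+\sum_{i<j}x_{ij}\{z_i=z_j\}.
\]
Raise the coefficients in the first sum to $1$. An intersection of these hyperplanes is given by a set of the $t_v$ and a partition of $V$, and the inequalities $x(U)\le|U|-1$ give the criterion above. So $(\C^{2n},D)$ is log canonical. Every divisor $E$ over $\C^{2n}$ therefore has log discrepancy at least $\ord_E(D)\ge|x|\ord_E(J_G)$. Hence $\lct(J_G)\ge|x|$.
\end{proof}

\section{Hasse Invariants and Merging of Vertices}\label{sec:merge}

\subsection{The Hasse Invariant}

Let $x$ be a fractional Hamiltonian path with $a=(q-1)x$ integral, and fix $r\in V$. The \emph{Hasse invariant} $h_q(x)\in\F_p$ is the coefficient of $\prod_{v\ne r}z_v^{q-1}$ in $g^a$. Reordering $V$ changes it by at most a sign. Among the monomials of degree $(q-1)(n-1)$ in the $z_v$ with $v\ne r$, this is the only one whose sum over $\F_q^{n-1}$ is nonzero. Thus
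\begin{equation}\label{eq:sum}
h_q(x)=(-1)^{n-1}\sum_{z\in\F_q^V,\ z_r=0}g^a(z).
\end{equation}

\begin{prop}\label{prop:hasse}
The invariant $h_q(x)$ does not depend on $r$. The following are equivalent: $x$ is $p$-pure; $g^a\notin(z_1^q,\dots,z_n^q)$; $h_q(x)\ne0$.
\end{prop}

\begin{proof}
The polynomial $g^a$ is a form of degree $(q-1)(n-1)$ in the $n-1$ differences $z_v-z_r$. Hence
\[
g^a\equiv h_q(x)\prod_{v\ne r}(z_v-z_r)^{q-1}\pmod{(z_1^q,\dots,z_n^q)}.
\]
In characteristic $p$ we have $(A-B)^{q-1}=\sum_{k=0}^{q-1}A^kB^{q-1-k}$. So whenever $k\in\N^V$ has sum $q-1$, the monomial $\prod_{v\in V} z_v^{q-1-k_v}$ has coefficient $h_q(x)$ in $g^a$. This proves the first assertion and the equivalence of the last two conditions. If they fail, then $f^a\in\m^{[q]}$.

Suppose they hold. The nonnegative integers $2(q-1)-\deg_a(v)$ add up to $2(q-1)$, so we can choose $k$ with $k_v\le2(q-1)-\deg_a(v)$ for all $v$. In the corresponding monomial of $f^a$ all exponents are at most $q-1$. Now apply Lemma \ref{lem:pure}(3).
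\end{proof}

\begin{cor}\label{cor:delete}
Let $x$ be a rational fractional Hamiltonian path with denominators prime to $p$, and suppose $n\ge3$ and $\deg_x(v)=1$. Then $x$ is $p$-pure if and only if its restriction to $V\smallsetminus v$ is.
\end{cor}

\begin{proof}
Choose $q$ with $(q-1)x$ integral, and $r\ne v$. The product of the factors of $g^a$ that involve $z_v$ has leading term $\pm z_v^{q-1}$. So the two Hasse invariants agree up to sign.
\end{proof}

\subsection{Merging}

Given a weighting $x$ and two vertices $u,v$, let $\bar x$ be the weighting obtained by \emph{merging} them. That is, we identify $u$ with $v$, discard the weight $x_{uv}$, and add the weights of pairs that become equal. The \emph{loads} of the merge are
\[
x_{uv},\qquad \deg_x(u)-x_{uv},\qquad \deg_x(v)-x_{uv}.
\]
The merge is \emph{admissible} if the three loads are at most $1$. It is \emph{exact} if in addition $x_{uv}=1$.

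\begin{lem}\label{lem:merge}
Let $\Phi$ be a polynomial that is homogeneous of degree $d\le q-1$ in $X_u,Y_u$ and of degree $d'\le q-1$ in $X_v,Y_v$. Let $\bar\Phi$ be obtained by setting $X_u=X_v=X$ and $Y_u=Y_v=Y$. Then $f_{uv}^{q-1}\Phi\in\m^{[q]}$ if and only if $\bar\Phi\in\m^{[q]}$.
\end{lem}

\begin{proof}
Write $\Phi=\sum\varphi_{ij}X_u^iY_u^{d-i}X_v^jY_v^{d'-j}$, where the $\varphi_{ij}$ are polynomials in the other variables. Then $\bar\Phi=\sum_sc_sX^sY^{d+d'-s}$ with $c_s=\sum_{i+j=s}\varphi_{ij}$. We have $f_{uv}^{q-1}=\sum_{k=0}^{q-1}(X_uY_v)^k(X_vY_u)^{q-1-k}$. The term of $f_{uv}^{q-1}\Phi$ indexed by $i,j,k$ is $\varphi_{ij}$ times
\[
\mu_{r,s}=X_u^{r}\,Y_u^{d+q-1-r}\,X_v^{s+q-1-r}\,Y_v^{d'-s+r},\qquad r=i+k,\quad s=i+j .
\]
This monomial lies outside $\m^{[q]}$ if and only if
\[
\max(d,s)\le r\le\min(q-1,\ q-1-d'+s).
\]
For such $r$ we have $0\le r-i\le q-1$ whenever $0\le i\le d$, so the total coefficient of $\mu_{r,s}$ is $c_s$. As $d,d'\le q-1$, such an $r$ exists if and only if $s\le q-1$ and $d+d'-s\le q-1$. This is the condition for $X^sY^{d+d'-s}$ to lie outside $\m^{[q]}$.
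\end{proof}

\begin{prop}\label{prop:merge}
Let $\bar x$ be obtained from $x$ by an admissible merge.
\begin{enumerate}
\item If $\bar x$ is $p$-pure, then so is $x$.
\item Suppose the merge is exact. Then $x$ is a fractional Hamiltonian path if and only if $\bar x$ is.
\item Suppose the merge is exact and $x$ is rational with denominators prime to $p$. Then $x$ is $p$-pure if and only if $\bar x$ is.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $a=\tr{x}_q$. Since $\tr{s}_q+\tr{t}_q\le\tr{s+t}_q$, we have $\bar a\le\tr{\bar x}_q$, and the three loads of $a$ are at most $q-1$. Write $f^a=f_{uv}^{a_{uv}}\Phi$. Then $\bar\Phi=\pm f^{\bar a}\notin\m^{[q]}$. By Lemma \ref{lem:merge}, $f_{uv}^{q-1}\Phi\notin\m^{[q]}$, and $f^a$ divides this polynomial.

(2) The degrees of $u$, $v$ and the merged vertex are at most $2$, and the other degrees are unchanged. Let $\bar U$ be the image of $U$. If $U$ contains both $u$ and $v$, then $x(U)=\bar x(\bar U)+1$ and $|U|=|\bar U|+1$. Otherwise $x(U)\le\bar x(\bar U)$ and $|U|=|\bar U|$, with $x(U)=\bar x(\bar U)$ if $U$ contains neither. The claim follows.

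(3) Suppose $x$ is $p$-pure and choose $q$ with $a=(q-1)x$ integral. Then $f^a=f_{uv}^{q-1}\Phi\notin\m^{[q]}$, so $f^{\bar a}\notin\m^{[q]}$ by Lemma \ref{lem:merge}. Thus $\bar x=\bar a/(q-1)$ is $p$-pure. The converse is (1).
\end{proof}

If the edges of a link have weight $1$ and its ends have degree $2$, then two exact merges collapse the link to a vertex.

\begin{ex}
The graph of \cite[Example 6.3]{LaC} consists of two triangles joined by two disjoint links, with a whisker at the remaining vertex of each triangle. Computations there suggested that its F-threshold is $9$ for all $p$. Give the edges of the triangles weight $\frac12$ and the other edges weight $1$. After the links are collapsed, the two resulting vertices have weight $1$ between them and can be merged exactly. What remains is a path with all weights $1$, which merges to a point. By Proposition \ref{prop:merge}(1), the F-threshold is indeed $9$ for all $p$.
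\end{ex}

\section{Imposing Linear Equations}\label{sec:checker}

Let $\Delta_m=\{y\in\R^m_{\ge0}\mid\sum y_i=1\}$ with $m\ge2$. Let $M$ be a $d\times m$ integer matrix whose entries have absolute value less than $2^L$, where $d,L\ge1$. We write $\|\cdot\|$ for the maximum norm.

We will construct a graph $W$, called the \emph{checker} for $M$. It has a distinguished vertex $b_0$, the \emph{base}, and $m$ \emph{bundles} of dangling edges, that is, edges with only one end specified. The specified ends are distinct vertices other than $b_0$. We say that $W$ is \emph{attached} in a graph $G$ if the dangling edges end outside $W$, and every other edge between $W$ and the rest of $G$ is incident with $b_0$.

\begin{prop}\label{prop:checker}
One can construct in polynomial time a checker $W$ with $O(dmL)$ vertices and edges that has the following properties. For each $y\in\Delta_m$ there is a weighting $\omega(y)$ of $W$ and its dangling edges, rational when $y$ is, such that:
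\begin{enumerate}
\item Bundle $i$ has total weight $y_i$, the base has degree $1$, and the other vertices have degree $2$.
\item Let $W$ be attached in $G$. A feasible weighting of $G$ in which all vertices of $W$ have degree $2$ restricts to $\omega(y)$ for some $y\in\Delta_m$ with $My=0$.
\item Let $W$ be attached in $G$, and let $x$ be a weighting of $G$ that restricts to $\omega(y)$ and has $\deg_x(b_0)=2$. Then $W$ can be collapsed to one vertex by merges whose loads are at most $1+\|My\|$. If $My=0$, all these merges are exact.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Comparisons.} We start with $b_0$ and the dangling edges, whose ends in $W$ are still to be chosen. An edge that is waiting for an end in $W$ is called \emph{open}. We perform a sequence of \emph{comparisons}. The $k$-th one takes two disjoint, possibly empty, sets $A$ and $B$ of open edges and does the following (Figure \ref{fig:comparison}).
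\begin{itemize}
\item It adds vertices $c_k,u_k,u'_k,w_k,w'_k,b_k$ and edges $c_ku'_k$, $u'_kb_k$, $w_kb_k$, $u_kw'_k$.
\item It adds links from $b_{k-1}$ to $c_k$, from $u_k$ to $u'_k$, and from $w_k$ to $w'_k$.
\item It ends the edges of $A$ at $u_k$ and those of $B$ at $w_k$.
\item It starts two new open edges, $A^+$ at $w'_k$ and $B^+$ at $c_k$. These take the place of $A$ and $B$.
\end{itemize}
After the last comparison, say the $\ell$-th, we add a vertex $c_{\ell+1}$, link it to $b_\ell$, and end all open edges at it.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=above:{$b_{k-1}$}] (p) at (0,0) {};
\node[v,label=above:{$c_k$}] (c) at (2,0) {};
\node[v,label=above right:{$u'_k$}] (u2) at (4.5,0) {};
\node[v,label=above:{$u_k$}] (u) at (4.5,1.8) {};
\node[v,label=above:{$w'_k$}] (w2) at (8,1.8) {};
\node[v,label=above left:{$w_k$}] (w) at (8,0) {};
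\node[v,label=below:{$b_k$}] (b) at (6.25,-1.2) {};
\draw[double] (p)--(c); \draw[double] (u)--(u2); \draw[double] (w)--(w2);
\draw (c)--node[above]{$1-\beta$}(u2);
\draw (u2)--node[below left]{$\beta$}(b);
\draw (w)--node[below right]{$1-\beta$}(b);
\draw (u)--node[above]{$1-\alpha$}(w2);
\draw[dashed] (u)--node[above]{$\alpha$}(3,1.8) node[left]{$A$};
\draw[dashed] (w)--node[above]{$\beta$}(9.5,0) node[right]{$B$};
\draw[dashed] (w2)--node[above]{$\alpha$}(9.5,1.8) node[right]{$A^+$};
\draw[dashed] (c)--node[left]{$\beta$}(2,-1.1) node[below]{$B^+$};
\end{tikzpicture}
\end{center}
\caption{A comparison. Double lines are links.}\label{fig:comparison}
\end{figure}

Let $x$ be feasible, with all vertices of $W$ of degree $2$. The links have weight $1$. Let $\alpha$ and $\beta$ be the total weights of $A$ and $B$. The degree conditions at $u_k,w'_k,w_k,b_k,u'_k,c_k$, in this order, give
\begin{equation}\label{eq:forced}
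x_{u_kw'_k}=1-\alpha,\quad x_{A^+}=\alpha,\quad x_{w_kb_k}=1-\beta,\quad x_{u'_kb_k}=\beta,\quad x_{c_ku'_k}=1-\beta,\quad x_{B^+}=\beta .
\end{equation}
So the total weight of the open edges never changes. By the degree condition at $c_{\ell+1}$ it equals $1$.

Let $S$ consist of the link from $w_k$ to $w'_k$, the vertex $b_k$, and all vertices added after the $k$-th comparison. The edges leaving $S$ are $u_kw'_k$, $u'_kb_k$, $B^+$, and the edges outside $A$ that were open just before this comparison. Their total weight is $(1-\alpha)+\beta+\beta+(1-\alpha)$. Hence $x(S)=|S|-(1+\beta-\alpha)$, and feasibility forces $\alpha\le\beta$. To \emph{equate} $A$ and $B$ means to compare $A$ with $B$ and then $B^+$ with $A^+$. This forces $\alpha=\beta$.

\emph{Step 2: The equations.} For $1\le i\le m$ take unknowns $\xi_{i0},\dots,\xi_{iL}$ and $\xi'_{i1},\dots,\xi'_{iL}$, and the equations
\[
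\xi_{ij}=\xi'_{ij},\qquad \xi_{i,j-1}=\xi_{ij}+\xi'_{ij}\qquad(1\le j\le L).
\]
They say that $\xi_{ij}=\xi'_{ij}=2^{-j}\xi_{i0}$. Expand the absolute values of the entries of $M$ in base two. Then each row equation $2^{-L}\sum_iM_{li}\xi_{i0}=0$ becomes an equality between the sums of two disjoint sets of unknowns. We add these $d$ equations. Each unknown occurs in at most $d+3$ equations altogether.

Bundle $i$ contains $d+3$ dangling edges for each unknown with first index $i$. We call them its copies. First we equate consecutive copies of each unknown. Then, for each equation, we equate its two sides, using copies that have not appeared in an earlier equation. This defines $W$, which has $O(dmL)$ comparisons. Each dangling edge is first used on its own, so the dangling edges have distinct ends in $W$ and there are no multiple edges.

Let $\omega(y)$ give each copy of $\xi_{ij}$ or $\xi'_{ij}$ the weight $2^{-j}y_i/\kappa$, where $\kappa=(d+3)(3-2^{1-L})$. Let it give the links weight $1$ and the remaining edges the weights \eqref{eq:forced}. Then (1) holds, and Step 1 proves (2). Under $\omega(y)$ we have $\alpha=\beta$ in every comparison except those for the row equations, where $|\alpha-\beta|\le\|My\|$.

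\emph{Step 3: Collapsing.} First collapse every link by exact merges. Write $[u_k]$, $[w_k]$ and $[b_k]$ for the collapsed links that contain $u_k$, $w_k$ and $b_k$. Let $Z_k$ be the result of merging $[b_k]$ with all vertices added after the $k$-th comparison, so that $Z_\ell=[b_\ell]$. It has degree $2$: the edges at $b_k$ contribute $1$, and so do the edges that are open after the $k$-th comparison.

We pass from $Z_k$ to $Z_{k-1}$ by absorbing three vertices in turn. With $\epsilon=\alpha-\beta$, the loads are read off from \eqref{eq:forced}:
\[
\begin{array}{c|c|c|c}
\text{new vertex}&\text{weight between the two}&\text{load of the new vertex}&\text{load of the old vertex}\\\hline
{[w_k]}&1+\epsilon&1-\epsilon&1-\epsilon\\
{[u_k]}&1-\epsilon&1+\epsilon&1-\epsilon\\
{[b_{k-1}]}&1&1&1
\end{array}
\]
Since $Z_0$ is all of $W$, this proves (3).
\end{proof}

\section{F-Thresholds and the Sierpi\'nski Simplex}\label{sec:sierpinski}

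\begin{defn}
The \emph{Sierpi\'nski simplex} $\Sp\subseteq\Delta_m$ is the set of sums $\sum_{t\ge1}p^{-t}\delta_t$ in which each $\delta_t\in\N^m$ has coordinate sum $|\delta_t|=p-1$.
\end{defn}

\begin{lem}\label{lem:digits}
If $y\in\Delta_m$ and $\sum_i\lfloor qy_i\rfloor\ge q-1$ for every $q$, then $y\in\Sp$.
\end{lem}

\begin{proof}
This is clear if $y$ is a vertex $e_i$ of $\Delta_m$. Otherwise put $\delta_t=\lfloor p^ty\rfloor-p\lfloor p^{t-1}y\rfloor\in\N^m$. As long as $p^ty$ is not integral, we have $|\lfloor p^ty\rfloor|=p^t-1$ and so $|\delta_t|=p-1$. If $p^sy$ is integral and $s$ is minimal, then $|\delta_s|=p$. In that case lower a positive coordinate $i$ of $\delta_s$ by one, and replace $\delta_t$ by $(p-1)e_i$ for all $t>s$.
\end{proof}

For $M$ as in Section \ref{sec:checker}, define a graph $G_M$ as follows. Take edges $k_il_i$ for $i\in\Z/m\Z$, and link $l_i$ to $k_{i+1}$. This gives a cycle $C$ of length $3m$. Add the checker $W$ for $M$, and end the edges of bundle $i$ at $k_i$. Add a vertex $s$ adjacent to every $l_i$. Finally, put whiskers at $s$ and at the base of $W$. The graph $G_M$ has $O(dmL)$ vertices and edges.

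\begin{thm}\label{thm:sierpinski}
Let $G=G_M$, let $n$ be its number of vertices, and let $\Pi=\{y\in\Delta_m\mid My=0\}$. For every prime $p$:
\begin{enumerate}
\item $\lct(J_G)=n-1$ if and only if $\Pi\ne\varnothing$.
\item $\ft(J_{G,p})\ge(n-1)/(1+\|My\|)$ for every $y\in\Sp$.
\item $\ft(J_{G,p})=n-1$ if and only if $\Pi\cap\Sp\ne\varnothing$.
\end{enumerate}
\end{thm}

\begin{proof}
For $y\in\Delta_m$ let $x(y)$ be the weighting that extends $\omega(y)$ by $1$ on links and whiskers, by $1-y_i$ on $k_il_i$, and by $y_i$ on $l_is$. The leaves have degree $1$ and all other vertices have degree $2$, so $|x(y)|=n-1$. By Lemma \ref{lem:LP}(1) and Proposition \ref{prop:checker}(2), every fractional Hamiltonian path of $G$ equals $x(y)$ for some $y\in\Pi$.

Let $\bar x(y)$ be the weighting obtained by collapsing $W$ to a vertex $w$. Delete the two leaves, then $w$, then $s$. Each has degree $1$ when it is deleted, and we are left with the cycle $C$. Its weights are at most $1$ and add up to $3m-1$, so they form a fractional Hamiltonian path. By Lemma \ref{lem:LP}(2), so does $\bar x(y)$.

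(1) If $y\in\Pi$, then $x(y)$ is a fractional Hamiltonian path by Propositions \ref{prop:checker}(3) and \ref{prop:merge}(2). So $\PP(G)=n-1$ if and only if $\Pi\ne\varnothing$. Apply Proposition \ref{prop:lct}.

(2) Let $y=\sum p^{-t}\delta_t\in\Sp$. We claim that $\bar x(y)$ is $p$-pure. Put $b=\sum_{t\le e}p^{e-t}\delta_t$ and $y'=b/(q-1)\in\Delta_m$. Since $y'\to y$ as $e\to\infty$, it suffices to treat $y'$. By Corollary \ref{cor:delete} we may restrict to $C$, where the weighting $a=(q-1)\bar x(y')$ is $q-1-b_i$ on $k_il_i$ and $q-1$ on the other edges.

Orient $C$, and let $\zeta_\varepsilon$ be the difference of the variables at the ends of the edge $\varepsilon$. Fix an edge $\varepsilon_0$ of a link. The $\zeta_\varepsilon$ with $\varepsilon\ne\varepsilon_0$ are part of a linear coordinate system, and
\[
g^a=\pm\Bigl(\sum_{\varepsilon\ne\varepsilon_0}\zeta_\varepsilon\Bigr)^{q-1}\prod_{\varepsilon\ne\varepsilon_0}\zeta_\varepsilon^{a_\varepsilon}.
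\]
Up to sign, the coefficient of $\prod_{\varepsilon\ne\varepsilon_0}\zeta_\varepsilon^{q-1}$ is the multinomial coefficient $\binom{q-1}{b}$. By Lucas's theorem this is congruent to $\prod_{t\le e}\binom{p-1}{\delta_t}$, which is nonzero modulo $p$. The ideal generated by the $q$-th powers of the variables does not depend on the linear coordinates, so the claim follows from Proposition \ref{prop:hasse}.

Put $\lambda=1/(1+\|My\|)$. By Proposition \ref{prop:checker}(3), admissible merges take $\lambda x(y)$ to $\lambda\bar x(y)$, which is $p$-pure. So $\lambda x(y)$ is $p$-pure by Proposition \ref{prop:merge}(1), and (2) follows from Lemma \ref{lem:pure}(4).

(3) One implication follows from (2). Conversely, suppose $\ft(J_{G,p})=n-1$. By Lemma \ref{lem:pure}, $G$ has a $p$-pure fractional Hamiltonian path. It equals $x(y)$ for some $y\in\Pi$. For every $q$ the weighting $\tr{x(y)}_q/(q-1)$ is feasible, and its constraint for the vertex set of $C$ reads
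\[
2m(q-1)+\sum_i\tr{1-y_i}_q\le(3m-1)(q-1).
\]
Since $\tr{1-y_i}_q\ge q-1-\lfloor qy_i\rfloor$, this gives $\sum_i\lfloor qy_i\rfloor\ge q-1$. So $y\in\Sp$ by Lemma \ref{lem:digits}.
\end{proof}

\begin{cor}\label{cor:congruence}
For every $N\ge2$ there is a graph $H_N$ such that, for each prime $p\nmid N$, we have $\ft(J_{H_N,p})=\lct(J_{H_N})$ if and only if $p\equiv1\pmod N$.
\end{cor}

\begin{proof}
Take $m=N$ and the equations $y_i=y_{i+1}$, so that $\Pi$ is the single point $y=(\frac1N,\dots,\frac1N)$. If $p\equiv1\pmod N$, then $y\in\Sp$, with $\delta_t=(p-1)y$ for all $t$. If $y\in\Sp$, then $N\lfloor p/N\rfloor\ge|\delta_1|=p-1$, so $p\equiv1\pmod N$.
\end{proof}

\section{F-Thresholds and Ordinary Primes}\label{sec:ordinary}

\subsection{Every Hasse Invariant Occurs}

\begin{thm}\label{thm:realize}
Let $x$ be a rational fractional Hamiltonian path on a set $V$ with $|V|\ge2$. There is a graph $G$ such that, for all but finitely many $p$, we have $\ft(J_{G,p})=\lct(J_G)$ if and only if $x$ is $p$-pure.
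\end{thm}

\begin{proof}
Put $\sigma_v=1-\frac12\deg_x(v)\ge0$, and note that $\sum_v\sigma_v=1$. Take new vertices $s$ and $s'$. For each $v\in V$ let $y^v$ be the point of the simplex with coordinates $\frac12x_{vw}$, indexed by $w\in V\smallsetminus v$, and $\sigma_v$, indexed by $s'$. Let $W_v$ be the checker for an integer matrix whose kernel is spanned by $y^v$.

Form $G$ from the checkers $W_v$ and the vertices $s,s'$. End the bundle of $W_v$ indexed by $w$ at the base of $W_w$, and end the bundle indexed by $s'$ at $s'$. Join $s$ to every base, and put whiskers at $s$ and $s'$.

By Lemma \ref{lem:LP}(1) and Proposition \ref{prop:checker}(2), a fractional Hamiltonian path of $G$ must restrict to $\omega(y^v)$ on each $W_v$. It must give the whiskers weight $1$, and the degree condition at the base of $W_v$ forces weight $\sigma_v$ on the edge from there to $s$. So there is only one candidate, a rational weighting $x^G$ in which all vertices other than the leaves have degree $2$.

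By Proposition \ref{prop:checker}(3), exact merges collapse each $W_v$ to a vertex $v$. The resulting weight between $v$ and $w$ is $\frac12x_{vw}+\frac12x_{vw}=x_{vw}$. Now delete the two leaves, then $s$, then $s'$. Each has degree $1$ when it is deleted, and we are left with $x$. By Lemma \ref{lem:LP}(2) and Proposition \ref{prop:merge}(2), $x^G$ is a fractional Hamiltonian path. Hence $\lct(J_G)=|V(G)|-1$, and by Lemma \ref{lem:pure} the thresholds agree if and only if $x^G$ is $p$-pure. If $p$ divides no denominator of $x^G$, this is equivalent to $p$-purity of $x$, by Proposition \ref{prop:merge}(3) and Corollary \ref{cor:delete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MTW}]
Let $p\equiv1\pmod N$. By \eqref{eq:sum} and Proposition \ref{prop:hasse}, the sum in (2) is nonzero if and only if $x$ is $p$-pure.

Assume (2), and let $x$ be a rational optimal solution of \eqref{eq:LP} for $G$. By Lemma \ref{lem:LP}(3) it lies below a rational fractional Hamiltonian path, which is $p$-pure for infinitely many $p$. For these primes $x$ is $p$-pure, so $\ft(J_{G,p})\ge\PP(G)=\lct(J_G)$. Equality holds by Proposition \ref{prop:lct}.

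Assume (1), and let $x$ and $N$ be given. We may replace $N$ by a multiple, so assume $N\ge2$. Apply (1) to the disjoint union of $H_N$ and the graph $G$ of Theorem \ref{thm:realize}. Both $\ft$ and $\PP$ are additive over disjoint unions, and $\ft\le\PP$ on each part. So for infinitely many $p$ the thresholds agree on both parts. All but finitely many of these primes satisfy $p\equiv1\pmod N$ and make $x$ $p$-pure.
\end{proof}

\subsection{Modular Forms}

Let $r=(r_1,\dots,r_4)$ be rational numbers in $(0,1)$ with sum $2$, indexed by $\Z/4\Z$. Weight the wheel with hub $v_\ast$ and rim $v_1,\dots,v_4$ by giving $v_iv_{i+1}$ the weight $r_i$ and $v_\ast v_i$ the weight $1-r_i$. Call this weighting $x^r$.

\begin{lem}\label{lem:wheel}
The weighting $x^r$ is a fractional Hamiltonian path. If the $a_i=(q-1)r_i$ are integers, then
\[
h_q(x^r)=\pm\sum_{k\ge0}\binom{a_1}{k}\binom{a_2}{k}\binom{a_3}{k}\binom{a_4}{k}.
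\]
\end{lem}

\begin{proof}
The total weight is $4$. The hub has degree $2$, and $v_i$ has degree $1+r_{i-1}$. Charging $v_iv_{i+1}$ and $v_\ast v_i$ to $v_i$ verifies the constraint for every set that contains the hub. Any other set spans a forest or is the whole rim, which has weight $2$.

Set the variable at the hub to zero. We need the coefficient of $\prod z_i^{q-1}$ in $\prod z_i^{q-1-a_i}(z_i-z_{i+1})^{a_i}$. If we take the term with $z_{i+1}^{k_i}$ from the $i$-th factor, then $z_i$ has exponent $q-1-k_i+k_{i-1}$. So all $k_i$ are equal, and the signs cancel.
\end{proof}

The fourteen rigid hypergeometric Calabi--Yau threefolds correspond to $r=(\rho,1-\rho,\rho',1-\rho')$, where either $\rho,\rho'\in\{\frac12,\frac13,\frac14,\frac16\}$ or $(\rho,\rho')$ is one of $(\frac15,\frac25)$, $(\frac18,\frac38)$, $(\frac1{10},\frac3{10})$, $(\frac1{12},\frac5{12})$. Let $a_r(p)$ be the $p$-th coefficient of the associated newform of weight four, and let $(\,\cdot\,)_k$ be the rising factorial. Long, Tu, Yui and Zudilin \cite[Theorem 1]{LTYZ} proved that
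\begin{equation}\label{eq:LTYZ}
\sum_{k=0}^{p-1}\frac{(r_1)_k(r_2)_k(r_3)_k(r_4)_k}{k!^4}\equiv a_r(p)\pmod{p^3}\qquad\text{for }p>5 .
\end{equation}
For $\rho=\rho'=\frac12$ the newform is $\eta(2\tau)^4\eta(4\tau)^4$, and \eqref{eq:LTYZ} holds for all odd $p$ by Kilbourn \cite{Kil}. Modulo $p$, which is all we need, this case goes back to Beukers \cite{Beu}.

\begin{lem}\label{lem:ordinary}
Let $r$ be one of these fourteen tuples. Let $p>5$, or let $p$ be any odd prime if $\rho=\rho'=\frac12$. Then $x^r$ is $p$-pure if and only if $p\nmid a_r(p)$.
\end{lem}

\begin{proof}
Write $\{\cdot\}$ for the fractional part. The map $r_i\mapsto\{pr_i\}$ permutes the multiset $r$. Choose $q=p^e$ with $(q-1)r$ integral. The base $p$ digits of $(q-1)r_i$ are $\lfloor p\{p^{t-1}r_i\}\rfloor$ for $1\le t\le e$. So in each position the four digits are the numbers $\lfloor pr_i\rfloor$, in some order. By Lemma \ref{lem:wheel} and Lucas's theorem,
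\[
h_q(x^r)=\pm\Bigl(\sum_{k=0}^{p-1}\prod_{i=1}^4\binom{\lfloor pr_i\rfloor}{k}\Bigr)^e .
\]
Now $\lfloor pr_i\rfloor\equiv-\{pr_i\}\pmod p$, so $(-1)^k\binom{\lfloor pr_i\rfloor}{k}\equiv(\{pr_i\})_k/k!$ for $k<p$. Hence $h_q(x^r)=\pm a_r(p)^e$ by \eqref{eq:LTYZ}. Apply Proposition \ref{prop:hasse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
Part (2) follows from Theorem \ref{thm:realize} and Lemma \ref{lem:ordinary}.

For part (1), take twelve vertices $(i,j)$ with $1\le i,j\le4$ and $i\ne j$. For each $i$, join the three vertices $(i,j)$ into a triangle. Link $(i,j)$ to $(j,i)$ for each of the five pairs $\{i,j\}\ne\{1,2\}$, and put whiskers at $(1,2)$ and $(2,1)$. This is the graph $\Gamma$. It has $19$ vertices. It is a truncated tetrahedron in which five edges have been subdivided and one has been replaced by two whiskers, so it is planar.

By Lemma \ref{lem:LP}(1), a fractional Hamiltonian path of $\Gamma$ has weight $1$ on links and whiskers. Any two edges of a triangle then have total weight $1$, so all edges of the triangles have weight $\frac12$. Call this weighting $x$. Collapse the five links by exact merges, writing $ij$ for the vertex that comes from $\{i,j\}$. Then delete the two leaves and the vertices $(1,2)$ and $(2,1)$, each of which has degree $1$ when it is deleted. What remains is the wheel with hub $34$ and rim $13,14,24,23$, with all weights $\frac12$.

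As in the proof of Theorem \ref{thm:realize}, $x$ is therefore the unique fractional Hamiltonian path of $\Gamma$, and for odd $p$ it is $p$-pure if and only if the wheel is. So $\lct(J_\Gamma)=18$, and Lemma \ref{lem:ordinary} gives the stated criterion. For $p=3,5,7,11$ the sum $\sum_k\binom{(p-1)/2}{k}^4$ equals $2$, $18$, $164$ and $21252=11\cdot1932$.
\end{proof}

\section{The Complexity of F-Thresholds}\label{sec:complexity}

In this section $p$ is fixed. For the standard facts about space-bounded computation, see \cite{Sip}.

\subsection{Encoding a Computation}

Fix a deterministic one-tape Turing machine that never leaves the cells holding its input. Arrange that it idles forever after accepting and has no move after rejecting. Write a configuration as a word of length $K-1$, with the state recorded in the scanned cell. By adding an unused cell we may assume that $K\ge2$ is even. List the successive configurations as one word
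\[
w_1w_2w_3\cdots=\#\,C_0\,\#\,C_1\,\#\cdots,
\]
and mark each symbol $w_t$ with the parity of $t$. Let $\Sigma$ be the resulting alphabet.

The new content of a cell depends only on that cell and its two neighbors. So there is a map $\varphi\colon\Psi\to\Sigma$ with
\begin{equation}\label{eq:rule}
w_{t+K+1}=\varphi(w_t,w_{t+1},w_{t+2}).
\end{equation}
Here $\Psi\subseteq\Sigma^3$ consists of the triples of alternating parity whose middle symbol does not carry the rejecting state, and the value of $\varphi$ has the parity of the middle symbol. The data $\Sigma,\Psi,\varphi$ depend only on the machine. Starting from $w_1,\dots,w_{K+1}$, rule \eqref{eq:rule} can be applied forever if and only if the machine does not reject.

\begin{prop}\label{prop:encode}
From $w_1,\dots,w_{K+1}$ one can compute in polynomial time an integer matrix $M$ with $3|\Sigma|+1$ rows, $|\Psi|$ columns and entries of absolute value at most $p^{K+1}$, such that:
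\begin{enumerate}
\item Some $y\in\Sp$ satisfies $My=0$ if and only if the machine does not reject.
\item If \eqref{eq:rule} can be applied for $t=1,\dots,T$, then some $y\in\Sp$ satisfies $\|My\|\le p^{K+1-T}$.
\end{enumerate}
\end{prop}

\begin{proof}
Index the coordinates of $y$ by the triples $i=(i_0,i_1,i_2)\in\Psi$, and put $i_3=\varphi(i)$. For $\sigma\in\Sigma$ and $0\le j\le3$ let $Y_{j\sigma}=\sum_{i_j=\sigma}y_i$. Put $k_1=1$, $k_2=2$ and $k_3=K+1$. Consider the equations
\begin{align}
\sum_{i_0\text{ even}}y_i&=\frac1{p+1},\label{eq:parity}\\
Y_{0\sigma}&=(p-1)\sum_{t\le k_j,\ w_t=\sigma}p^{-t}+p^{-k_j}Y_{j\sigma}\qquad(\sigma\in\Sigma,\ j=1,2,3).\label{eq:shift}
\end{align}
Multiply them by $p+1$ and $p^{k_j}$ respectively, and make them homogeneous using $\sum y_i=1$. They are the rows of $M$.

Suppose \eqref{eq:rule} applies for $t\le T$. Choose $y=\sum p^{-t}\delta_t\in\Sp$ with $\delta_t=(p-1)e_{(w_t,w_{t+1},w_{t+2})}$ for $t\le T$. The two sides of each equation have base $p$ expansions that agree in the first $T$ places. For \eqref{eq:parity} this holds because $1/(p+1)=\sum_{t\text{ even}}(p-1)p^{-t}$. So the sides differ by at most $p^{-T}$, which proves (2). If the machine does not reject, then we can take $T=\infty$ and obtain $My=0$.

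Conversely, let $y=\sum p^{-t}\delta_t\in\Sp$ satisfy the equations. The number $1/(p+1)$ has only one expansion in base $p$. So \eqref{eq:parity} shows that $\delta_t$ is supported on triples whose first symbol has the parity of $t$. Put $D_{j\sigma}(t)=\sum_{i_j=\sigma}\delta_{t,i}$, so that $Y_{j\sigma}=\sum_tD_{j\sigma}(t)p^{-t}$. These digits lie between $0$ and $p-1$, and they vanish for all $t$ of one parity. Thus neither side of \eqref{eq:shift} ends in repeated digits $p-1$, and we may compare digits. We obtain
\[
D_{0\sigma}(t)=\begin{cases}p-1,&\sigma=w_t\\0,&\sigma\ne w_t\end{cases}\quad(t\le K+1),\qquad\quad D_{0\sigma}(t+k_j)=D_{j\sigma}(t)\quad(t\ge1).
\]
Suppose that $w_s$ is defined and the first formula holds at $s$ for all $s\le t+K$. This is true for $t=1$. By the second formula with $j=1,2$, the vector $\delta_t$ is supported on the single triple $(w_t,w_{t+1},w_{t+2})$, which therefore lies in $\Psi$. So $w_{t+K+1}$ is defined, and the second formula with $j=3$ gives the first formula at $t+K+1$. By induction the machine never rejects.
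\end{proof}

The size of $M$ is fixed and we may take $L=O(K)$. So $G_M$ has $O(K)$ vertices and edges.

\subsection{An Upper Bound for All Ideals}

The next proof uses the bound on degrees under Cartier operators that underlies \cite{BMS}.

\begin{prop}\label{prop:upper}
The problem in Theorem \ref{thm:complexity}(2) lies in $\PSPACE$.
\end{prop}

\begin{proof}
Let $I=(g_1,\dots,g_m)\subseteq\m$. In this proof $g^a$ denotes $\prod g_i^{a_i}$ for $a\in\N^m$. If $g^a\notin\m^{[qq']}$, then $g^{\lfloor a/q'\rfloor}\notin\m^{[q]}$, so $|a|\le q'\nu_e+m(q'-1)$. Letting $q'\to\infty$ gives $q\ft(I)\le\nu_e+m$. Also $\ft(I)\le m$, so we may assume $0<c\le m$.

Let $v$ be the denominator of $c$, and put $\mathcal D=[0,m]\cap\frac1v\Z$. Call $a\in\N^m$ \emph{$e$-good} if $g^a\notin\m^{[q]}$ and
\[
s_j:=cp^j-\bigl|\lfloor a/p^{e-j}\rfloor\bigr|\in\mathcal D\qquad(0\le j\le e).
\]
If there is an $e$-good vector for every $e$, then $\nu_e\ge cq-m$ for every $e$, so $\ft(I)\ge c$. Conversely, if $\ft(I)\ge c$, then $\nu_e\ge cq-m$. We can then choose $a$ with $g^a\notin\m^{[q]}$ and $cq-m\le|a|\le cq$. Such an $a$ is $e$-good, because $|a|-m(p^k-1)\le p^k|\lfloor a/p^k\rfloor|\le|a|$. So we must decide whether there is an $e$-good vector for every $e$. Note that an $e$-good vector has all entries less than $q$.

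For $b\in\{0,\dots,p-1\}^n$ put $\Lambda_b(\sum h_kT^k)=\sum h_{pk+b}T^k$. Then $\Lambda_b(g^ph)=g\Lambda_b(h)$ for all polynomials $g$ and $h$. For $\delta\in\{0,\dots,p-1\}^m$ the operator $\Theta_{\delta,b}(h)=\Lambda_b(g^\delta h)$ preserves the space $P$ of polynomials of degree at most $\sum\deg g_i$. Let $Q$ be a direct sum of copies of the dual space $P^*$, indexed by $\mathcal D$. Define an operator $A_{\delta,b}$ on $Q$ as follows. It sends $\lambda$ in the summand $s$ to $\lambda\circ\Theta_{\delta,b}$ in the summand $ps-|\delta|$, or to $0$ if $ps-|\delta|\notin\mathcal D$. Let $\lambda_0$ be evaluation at the origin, placed in the summand $c$.

Put $a=\sum_{j\le e}p^{e-j}\delta_j$ and $b=\sum_{j\le e}p^{e-j}b_j$. Then $s_j=ps_{j-1}-|\delta_j|$. If all $s_j$ lie in $\mathcal D$, then $A_{\delta_e,b_e}\cdots A_{\delta_1,b_1}\lambda_0$ is the functional that sends $h$ to the coefficient of $T^b$ in $g^ah$. Otherwise it is zero. Hence an $e$-good vector exists if and only if the span $Q_e$ of these elements of $Q$ is nonzero.

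The spaces $U_e=\sum_{j\ge e}Q_j$ decrease, and $U_{e+1}=\sum_{\delta,b}A_{\delta,b}U_e$. So they are constant for $e\ge\dim Q$. Moreover $Q_e=0$ if and only if $U_e=0$. Choose $k$ minimal with $2^k\ge\dim Q$. We conclude that $\ft(I)\ge c$ if and only if $Q_{2^k}\ne0$.

The dimension of $Q$ and the number of operators $A_{\delta,b}$ are at most exponential in the length of the input. So $k$ is polynomial, and each matrix entry can be computed in polynomial space. Let $\mathcal A_j$ be the span of all products of $2^j$ of the operators. From a list spanning $\mathcal A_j$ we obtain a basis of $\mathcal A_{j+1}$ by forming all products of two members and discarding those that lie in the span of their predecessors. The rank of a matrix over $\F_p$ can be computed in space polylogarithmic in its size \cite{Mul}. So each round needs polynomial work space, and its output has at most $(\dim Q)^2$ members. We compose the $k$ rounds, recomputing each bit of an intermediate list when it is needed. This decides in polynomial space whether $\mathcal A_k\lambda_0=Q_{2^k}$ is nonzero.
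\end{proof}

\subsection{Proof of Theorem \ref{thm:complexity}}

\begin{proof}[Proof of (1) and (2)]
Both problems lie in $\PSPACE$ by Proposition \ref{prop:upper}. For (1) we take $c=\PP(G)$ and use Proposition \ref{prop:lct}.

The language of true quantified Boolean formulas is $\PSPACE$-complete and can be decided in linear space. So we may choose the machine above to decide a $\PSPACE$-complete language. Given an input, build $M$ by Proposition \ref{prop:encode} and let $G=G_M$ have $n$ vertices. By Theorem \ref{thm:sierpinski}(3), the input is accepted if and only if $\ft(J_{G,p})\ge n-1$. This proves (2).

For (1), compute $\PP(G)$. If it equals $n-1$, output $G$. Otherwise the input is not accepted, and we output the fixed graph $H_{p+1}$, whose thresholds differ at $p$ by Corollary \ref{cor:congruence}. In both cases the thresholds of the output agree if and only if the input is accepted.
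\end{proof}

\begin{proof}[Proof of (3)]
Take a machine that counts in binary on its tape and rejects when the counter overflows. For large even $K$ it runs for at least $2^{K/2}$ steps. Let $G=G_M$ be the corresponding graph. Its number of vertices $n$ is bounded above and below by constant multiples of $K$, and it has $O(n)$ edges. By Proposition \ref{prop:encode} and parts (2) and (3) of Theorem \ref{thm:sierpinski},
\[
0<n-1-\ft(J_{G,p})\le(n-1)\,p^{K+1-2^{K/2}}<p^{-2^{K/3}}
\]
for large $K$. It remains to identify $\lct(J_G)=\PP(G)$, which lies between $\ft(J_{G,p})$ and $n-1$. The constraint matrix of \eqref{eq:LP} has entries $0$ and $1$, so by Cramer's rule $\PP(G)$ has denominator at most $|E(G)|!$. For large $K$ this forces $\PP(G)=n-1$.
\end{proof}

\begin{rem}
By Theorem \ref{thm:complexity}(1), unless $\mathsf{NP}=\PSPACE$, neither equality nor inequality of the two thresholds always has a certificate that can be checked in polynomial time. By contrast, equality for a block graph is certified by a subgraph \cite[Section 4]{LaC}.
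\end{rem}

A weighting that can be collapsed to a point by admissible merges is $p$-pure for every $p$, by Proposition \ref{prop:merge}(1). This suggests a description of the graphs for which Theorem \ref{thm:classical} has an exact analogue.

\begin{ques}
Suppose that $\ft(J_{G,p})=\lct(J_G)$ for every prime $p$. Does \eqref{eq:LP} have an optimal solution that can be collapsed to a point by admissible merges?
\end{ques}

\end{document}
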